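\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsfonts}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\from}{\colon}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\pt}{\widehat{\otimes}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\SO}{\mathrm{SO}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\title[On local derivations and local cocycles]
{On local derivations and local cocycles of a Banach algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $A$ be a Banach algebra of dimension at least two, and let $n\geq 3$.
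We show that bounded local $n$-cocycles from $A$ into all Banach
$A$-bimodules are cocycles if and only if the unitization of $A$ is zero
product determined. The same holds for $n=2$ if $A$ has no non-zero element
of square zero. Degree one behaves differently. Bounded local derivations
on a self-adjoint, strongly regular Banach function algebra are always
Jordan derivations, but they need not be derivations. For the Fourier
algebra of a compact group $G$ we obtain the complete answer. Bounded local
derivations are derivations exactly when $G$ contains no compact connected
simple Lie group of rank at least two. For $n\geq2$, bounded local
$n$-cocycles are cocycles exactly when the identity component of $G$ is
abelian.
\end{abstract}

A linear map from a Banach algebra into a bimodule is a local derivation if
it agrees at each point with some derivation. Local $n$-cocycles are
defined in the same way. The notion is due to R.~V.~Kadison \cite{K} and
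D.~R.~Larson \cite{L}. Kadison proved that bounded local derivations from a
von Neumann algebra into a dual bimodule are derivations, and asked for the
corresponding statement in higher degrees. B.~E.~Johnson \cite{J4} settled
degree one for all C$^*$-algebras and all Banach bimodules, and he showed
that the conclusion fails for $C^1[0,1]$. E.~Samei \cite{S3} answered
Kadison's question in every degree for C$^*$-algebras and for
hyper-Tauberian algebras. The latter include the Fourier algebra $A(G)$
when the identity component $G_e$ is abelian \cite{S2}. For other groups
there are positive results on \emph{completely} bounded local derivations
\cite{S1}. The survey \cite{AKP} gives more of the history.

The method behind these theorems was isolated by Alaminos, Bre\v sar,
Extremera and Villena \cite{ABEV}: one shows that the multiplication is
determined by the zero products (see \cite{B}, and \cite{SF} for higher
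degrees). This gives a sufficient condition. The purpose of this article is
to find out when Kadison's question actually has a positive answer. We show
that the zero product condition is necessary in higher degrees, and that it
is not necessary in degree one. For a compact group $G$ there turn out to
be three cases:
\begin{center}
\begin{tabular}{l|c|c}
 & degree $1$ & degrees $n\geq2$\\ \hline
$G_e$ abelian & yes & yes\\
$G_e$ non-abelian, all simple factors of rank one & yes & no\\
$G_e$ has a simple factor of rank at least two & no & no
\end{tabular}
\end{center}
Here ``yes'' means that every bounded local cocycle from $A(G)$ into a
Banach bimodule is a cocycle. The first row is Samei's theorem. To our
knowledge the other two are new. We proceed as follows.

In Section \ref{S:higher}, we compute the values that coboundaries can take
at a given $n$-tuple. For $n\geq2$ these values are restricted only at very
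special tuples. This leads to the characterization in Theorem
\ref{T:higher}.

In Section \ref{S:regular}, we turn to local derivations on regular
function algebras. The derivations in the definition may be discontinuous,
and no bound on them is assumed. An argument of Bade--Curtis type \cite{BC}
shows that they can nevertheless be chosen uniformly bounded away from a
finite set. Liouville's theorem then forces the Jordan identity (Theorem
\ref{T:jordan}). No synthesis of the diagonal is needed.

In Section \ref{S:example}, we construct local derivations which are not
derivations from two derivations with values in $L^2$. In Section
\ref{S:fourier}, we combine these results with estimates on $\SU(2)$ to
prove the classification above (Theorem \ref{T:fourier}).

Two cases are not settled here: degree two for algebras with non-zero
elements of square zero, and the classification for non-compact groups.

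\section{Preliminaries}\label{S:prelim}

Let $A$ be a Banach algebra, and let $X$ be a Banach $A$-bimodule. We take
module actions to be contractive. Throughout, $B=A^\sharp$ is the
unitization of $A$, and $X$ is regarded as a unital $B$-bimodule. We write
$B^n(A,X)$ for the bounded $n$-linear maps from $A^{(n)}$ into $X$. An
$n$-linear map on $A$ is always extended to $B$ so that it is
\emph{normalized}, that is, it vanishes when one of its arguments is $1$.
This extension commutes with the coboundary
\begin{align*}
\delta T(a_0,\ldots,a_n)={}&a_0T(a_1,\ldots,a_n)
+\sum_{j=1}^{n}(-1)^jT(a_0,\ldots,a_{j-1}a_j,\ldots,a_n)\\
&+(-1)^{n+1}T(a_0,\ldots,a_{n-1})a_n .
\end{align*}
The map $T$ is an \emph{$n$-cocycle} if $\delta T=0$. It is a \emph{local
$n$-cocycle} if, for each $\tilde a\in A^{(n)}$, some $n$-cocycle, not
necessarily bounded, takes the value $T(\tilde a)$ at $\tilde a$. The space
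$\mathcal Z^n(A,X)$ of bounded $n$-cocycles is \emph{reflexive} if it
contains every $T\in B^n(A,X)$ such that $T(\tilde a)$ lies in the closure
of $\{S(\tilde a): S\in\mathcal Z^n(A,X)\}$ for all $\tilde a$. A linear
map $T$ is a \emph{Jordan derivation} if $T(a^2)=aT(a)+T(a)a$ for all $a$.

A unital Banach algebra is \emph{zero product determined} if every bounded
bilinear form $\varphi$ with $\varphi(a,b)=0$ whenever $ab=0$ satisfies
$\varphi(a,b)=\varphi(ab,1)$ for all $a,b$. The same then holds for
bilinear maps into Banach spaces. The property passes to quotients.

Now let $A$ be commutative. We write $\mu\from B\pt B\to B$ for the product
map, and we put $da=a\otimes1-1\otimes a$. The algebra $B\pt B$ acts on $X$
by $(b\otimes c)\cdot x=bxc$. If $D$ is a bounded derivation, then the map
$b\otimes c\mapsto D(b)c$ sends $m\,da$ to $m\cdot D(a)$. Hence
\begin{equation}\label{E:der}
\|m\cdot D(a)\|\leq\|D\|\,\|m\,da\| \qquad (a\in B,\ m\in B\pt B).
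\end{equation}
A \emph{biderivation} on $A$ is a bilinear map into a symmetric Banach
bimodule which is a derivation in each variable.

Suppose that $A$ is also regular and semisimple. We view $B$ as an algebra
of functions on its compact character space $\Phi$. It contains partitions
of unity subordinate to finite open covers. For an open set $U$, let $B_U$
be the ideal of functions with support in $U$. We call $A$
\emph{self-adjoint} if its real-valued functions span a dense subspace. We
call $A$ \emph{strongly regular} if, for each $x\in\Phi$, every $a\in B$
with $a(x)=0$ is a limit of functions vanishing near $x$. A partition of
unity then gives the same statement with $x$ replaced by a finite set.

For a locally compact group $G$, the algebra $A(G)$ is self-adjoint and
strongly regular \cite{E}. Restriction maps $A(G)$ onto $A(H)$ for each
closed subgroup $H$ \cite{H}. Translations, automorphisms, inversion and
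complex conjugation preserve the norm, and a coefficient
$\la\pi(\cdot)v,w\ra$ of a unitary representation has norm at most
$\|v\|\|w\|$. If $G$ is compact and $a=\sum_\pi a_\pi$ is the Fourier
series of $a$, then $\|a\|=\sum_\pi\|a_\pi\|$ and
\begin{equation}\label{E:L2}
\|a_\pi\|_{L^2}\leq d_\pi^{-1/2}\|a_\pi\| ,
\end{equation}
where $d_\pi$ is the degree of $\pi$. If $G$ is a compact Lie group, then
$C^\infty(G)$ embeds continuously in $A(G)$. The letters $C$ and
$\epsilon$ denote positive constants which may change from line to line.

\section{Local $n$-cocycles for $n\geq 2$}\label{S:higher}

We call $(b_1,\ldots,b_k)\in B^{(k)}$ a \emph{zero chain} if
$b_jb_{j+1}=0$ for $1\leq j<k$. The next proposition shows that locality in
higher degrees carries little information beyond what it says about zero
chains.

\begin{prop}\label{P:values}
Let $n\geq2$, and let $T\in B^n(A,X)$ satisfy the following conditions:\\
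$($i$)$ $T(b_1,\ldots,b_n)\in b_1X+Xb_n$ for every zero chain
$(b_1,\ldots,b_n)$.\\
$($ii$)$ $T(c,\ldots,c)\in\{cx+(-1)^nxc: x\in X\}$ whenever $c^2=0$.\\
Then, for each $\tilde b\in B^{(n)}$, there is $\chi\in B^{n-1}(A,X)$ with
$T(\tilde b)=\delta\chi(\tilde b)$.
\end{prop}

\begin{proof}
Fix $\tilde b=(b_1,\ldots,b_n)$. We may assume that no $b_j$ is a scalar.
Let $V=\{\delta\chi(\tilde b):\chi\in B^{n-1}(A,X)\}$. We shall use
cochains $\chi=(f_1\otimes\cdots\otimes f_{n-1})x$, where $x\in X$,
$f_i\in B^*$ and $f_i(1)=0$.

Suppose that $b_jb_{j+1}\notin\operatorname{span}\{1,b_j,b_{j+1}\}$ for
some $j$. In every term of $\delta\chi(\tilde b)$ but one, the $j$-th
argument of $\chi$ is $b_j$ or $b_{j+1}$. Choose $f_j$ to vanish on these
two elements and not on $b_jb_{j+1}$. With suitable $f_i$ for $i\neq j$,
this gives $V=X$.

We may therefore assume that there are scalars with
$$(b_j-\alpha_j)(b_{j+1}-\beta_j)=\gamma_j1\qquad(1\leq j<n).$$
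Let $x_j$ be the value of $\chi$ at the tuple obtained by omitting $b_j$.
Then
\begin{equation}\label{E:values}
\delta\chi(\tilde b)=(b_1-\alpha_1)x_1
+\sum_{j=2}^{n-1}(-1)^j(\alpha_j-\beta_{j-1})x_j
+(-1)^nx_n(b_n-\beta_{n-1}).
\end{equation}
Divide $\{1,\ldots,n\}$ into maximal intervals on which the $b_j$ are
proportional modulo $\C1$.

First assume that there are at least two intervals. If $j$ and $j+1$ lie in
the same interval, then $1,b_j,b_{j+1}$ are linearly dependent, and either
one of $\alpha_j,\beta_j$ may be prescribed at will. We work backwards
through the first interval and forwards through each of the others. In this
way we arrange that only $x_1$ and the last $x_j$ of each later interval
can have non-zero coefficients in (\ref{E:values}).

These $x_j$ can be prescribed independently. Indeed, the $i$-th argument in
$x_j$ is $b_{i+1}$ if $j\leq i$ and $b_i$ if $j>i$. When $i$ and $i+1$ lie
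in different intervals, $f_i$ can be chosen to vanish at either one of
$b_i,b_{i+1}$ and not at the other.

Hence $V=X$ unless $\alpha_j=\beta_{j-1}$ for $1<j<n$. In the latter case
put $c_j=b_j-\alpha_j$ for $j<n$ and $c_n=b_n-\beta_{n-1}$. Then
$c_jc_{j+1}=\gamma_j1$ and $V=c_1X+Xc_n$. If $\gamma_1\neq0$, then
$c_1X=X$. If $\gamma_1=0$, then the identity
$\gamma_{j+1}c_j=\gamma_jc_{j+2}$ shows that $(c_1,\ldots,c_n)$ is a zero
chain, and $T(\tilde b)=T(c_1,\ldots,c_n)\in V$ by (i).

Finally, assume that there is only one interval. After translating and
rescaling the entries, $\tilde b=(c,\ldots,c)$ with $c^2=0$ or $c^2=c$. If
$c^2=0$, then (ii) says that $T(\tilde b)\in V$. If $c^2=c$, put $c'=1-c$.
Then $V=cXc+c'Xc'$ for even $n$, and $V=cXc'+c'Xc$ for odd $n$. Apply (i)
to the zero chains $(c,c-1,c,\ldots)$ and $(c-1,c,c-1,\ldots)$. It shows
that the two remaining corners of $T(\tilde b)$ vanish.
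\end{proof}

We can now prove the main result of this section. The sufficiency of (i) is
essentially known \cite{ABEV,S3,SF}; we include a short proof.

\begin{thm}\label{T:higher}
Let $A$ be a Banach algebra, and let $n\geq2$. Assume either that $n\geq3$
and $\dim A\geq2$, or that $A$ has no non-zero element of square zero. Then
the following are equivalent:\\
$($i$)$ $A^\sharp$ is zero product determined.\\
$($ii$)$ For every Banach $A$-bimodule $X$, every bounded local $n$-cocycle
from $A^{(n)}$ into $X$ is an $n$-cocycle.\\
$($iii$)$ For every Banach $A$-bimodule $X$, the space $\mathcal Z^n(A,X)$
is reflexive.
\end{thm}

\begin{proof}
Assume (i). Let $T$ be bounded and agree at each tuple with a cocycle, or
with a limit of values of cocycles. Then
$$\Psi(b_0,\ldots,b_{n+1})=b_0T(b_1,\ldots,b_n)b_{n+1}$$
vanishes on zero chains, since this is true for cocycles. For
$0\leq i\leq n$ and $u\in B$, define
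$$(E_i^u\Psi)(b_0,\ldots,b_{n+1})
=\Psi(\ldots,b_iu,b_{i+1},\ldots)-\Psi(\ldots,b_i,ub_{i+1},\ldots).$$
Suppose that a bounded multilinear map $\Psi'$ vanishes whenever
$b_jb_{j+1}=0$ for all $j\geq i$. If $b_jb_{j+1}=0$ for all $j>i$, then
$(b,u)\mapsto\Psi'(\ldots,b,ub_{i+1},\ldots)$ vanishes on zero products.
By (i), $E_i^u\Psi'$ vanishes at every such tuple. By induction,
$E_n^{u_n}\cdots E_0^{u_0}\Psi=0$. Since $T$ is normalized, the value of
this map at $(1,\ldots,1)$ is $\delta T(u_0,\ldots,u_n)$. This proves (ii)
and (iii).

Now suppose that (i) fails, and let $\varphi$ be a form which shows this.
Put $\lambda(a)=\varphi(1,a)-\varphi(a,1)$, and define bilinear maps into
$B$ by
\begin{align*}
\Theta(a,b)&=(\varphi(a,b)-\varphi(ab,1))1-\lambda(b)a,\\
\Theta'(a,b)&=(\varphi(a,b)-\varphi(1,ab))1+\lambda(a)b.
\end{align*}
Both are normalized. If $ab=0$, then $\Theta(a,b)=-\lambda(b)a$ and
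$\Theta'(a,b)=\lambda(a)b$. Also $\Theta\neq0$: otherwise $\lambda=0$, and
then $\varphi(a,b)=\varphi(ab,1)$.

Let $X=B\pt B$, with $a(u\otimes v)b=au\otimes vb$. Take a non-zero
$g\in B^*$ with $g(1)=0$, and put
\begin{align*}
T_1(a_1,\ldots,a_n)&=g(a_3)\cdots g(a_n)\,\Theta(a_1,a_2)\otimes1,\\
T_2(a_1,\ldots,a_n)&=g(a_1)\cdots g(a_{n-2})\,1\otimes\Theta'(a_{n-1},a_n).
\end{align*}
Both maps satisfy condition (i) of Proposition \ref{P:values}. Let $q$ be
the quotient map from $B$ onto $B/\C1$.

If $\lambda$ vanishes on all elements of square zero, put $T=T_1$. Then
condition (ii) of Proposition \ref{P:values} holds, and
$$(\mathrm{id}\otimes q)\,\delta T(a_1,\ldots,a_{n+1})
=\pm g(a_3)\cdots g(a_n)\,\Theta(a_1,a_2)\otimes q(a_{n+1})$$
is not identically zero.

Otherwise $\lambda\neq0$, $n\geq3$ and $\dim A\geq2$. Choose $g$ linearly
independent of $\lambda$, and put $T=T_1-(-1)^nT_2$. If $c^2=0$, then
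$$T(c,\ldots,c)=-g(c)^{n-2}\lambda(c)\,(c\otimes1+(-1)^n1\otimes c),$$
so condition (ii) holds again. Moreover,
$(q\otimes q)\,\delta T(a_1,\ldots,a_{n+1})$ equals
$q(a_1)\otimes q(a_{n+1})$ times
$$(-1)^n\big[\lambda(a_2)g(a_3)\cdots g(a_n)
-g(a_2)\cdots g(a_{n-1})\lambda(a_n)\big].$$
This is non-zero when $g(a_2)=0$ and
$\lambda(a_2)=g(a_3)=\cdots=g(a_n)=1$.

In both cases $T$ is not a cocycle, although it agrees at each tuple with a
bounded coboundary. Thus (ii) and (iii) both fail.
\end{proof}

\begin{rem}
Some hypothesis on $A$ is needed. If $A=\C c$ with $c^2=0$, then $A^\sharp$
is not zero product determined. But an $n$-linear map on $A$ is determined
by one value, so every local $n$-cocycle is a cocycle.
\end{rem}

\section{Local derivations on regular algebras}\label{S:regular}

In this section $A$ is a commutative, semisimple, regular Banach algebra,
and we assume that it is strongly regular. We shall use twice that an
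infinite subset of $\Phi$ meets each member of some infinite sequence of
pairwise disjoint open sets.

\begin{lem}\label{L:multiplier}
Let $Y$ be a unital Banach left $B$-module, and let $R\from B\to Y$ be a
bounded operator with $R(a)\in aY$ for all $a\in B$. Then $R(a)=aR(1)$ for
all $a\in B$.
\end{lem}

\begin{proof}
Subtracting $a\mapsto aR(1)$, we may assume that $R(1)=0$. Note that $ha=0$
implies $hR(a)=0$. Call an open set $U$ \emph{tame} if there is a constant
$C$ such that, for each $a\in B_U$, we have $R(a)=ay$ with $\|y\|\leq C$.
Let $F$ be the set of points with no tame neighborhood.

Suppose that $F$ is infinite. Then there are non-tame open sets $U_k$ and
functions $e_k$ with disjoint supports such that $e_k=1$ on $U_k$. Choose
$a_k\in B_{U_k}$ so that $R(a_k)=a_ky$ forces $\|y\|>k$. We can rescale so
that $\|a_k\|\leq2^{-k}$. Put $a=\sum_ka_k$, and write $R(a)=ay$. Then
$R(a_k)=e_kR(a)=a_ky$ for all $k$, a contradiction. So $F$ is finite.

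Let $U$ be tame, $e\in B_U$ and $u\in B$. The entire function
$z\mapsto \exp(-zu)R(\exp(zu)e)$ is bounded by $C\|e\|$. Hence it is
constant, and so $R(ue)=uR(e)$. Given $a\in B_U$, choose $e\in B_U$ with
$ae=a$. Then
$$R(a)=aR(e)=-aR(1-e)=0.$$
By partitions of unity and strong regularity, $R(a)=0$ whenever $a$
vanishes on $F$.

It remains to show that $R(e)=0$ when $e=1$ near one point $x\in F$ and
$e=0$ on $F\setminus\{x\}$. Choose $e'$ and $h$ supported in the interior
of $\{e=1\}$, with $e'(x)=1$ and $he'=e'$. Then
$$R(e)=R(e')=hR(e')=-hR(1-e)=0.\qedhere$$
\end{proof}

From now on, $T\from A\to X$ is a bounded local derivation. We put
$$\Delta(a,b)=T(ab)-aT(b)-T(a)b,\qquad T_e(a)=eT(a)e\qquad(a,b,e\in B).$$
If $D$ is a derivation, then so is $D_e=eD(\cdot)e$, and $D_e(a)=0$ when
$ea=0$. Hence $T_e(a)=0$ when $ea=0$. We call $e$ \emph{good} if there is a
constant $C$ such that, for each $a\in B$, some derivation of norm at most
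$C$ takes the value $T_e(a)$ at $a$. Finally, let $X_0$ be the closed
sub-bimodule of all $\xi\in X$ such that $h\xi k=0$ whenever $h$ and $k$
have disjoint supports.

\begin{lem}\label{L:good}
$($i$)$ $\Delta$ takes its values in $X_0$.\\
$($ii$)$ There is a finite set $F\subseteq\Phi$ such that, for each
$x\notin F$, some good function equals $1$ near $x$.\\
$($iii$)$ Let $\Sigma(a,b)$ be either $\Delta(a,b)$ or
$\Delta(a,b)+\Delta(b,a)$. If $e\Sigma e=0$ for every good $e$, then
$\Sigma=0$.
\end{lem}

\begin{proof}
(i) Suppose that $ek=0$. Every derivation satisfies $D(ae)k=-aeD(k)$, and
so $T(ae)k\in aX$. Lemma \ref{L:multiplier} gives $T(ae)k=aT(e)k$.
Similarly, $hT(ae')=hT(e')a$ when $he'=0$. If $h$ and $k$ have disjoint
supports, choose $e$ with $ek=0$ and $h(1-e)=0$. Since $T(1)=0$, we obtain
$hT(a)k=aw-wa$, where $w=hT(e)k$. This is a derivation in $a$, so
$h\Delta k=0$.

(ii) Suppose not. Then there are functions $e_k$ which are not good, and
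functions $f_k$ with disjoint supports such that $f_ke_k=e_k$. Put
$C_k=k2^k\|f_k\|\|e_k\|^2$. Choose $a_k$ so that no derivation of norm at
most $C_k$ takes the value $T_{e_k}(a_k)$ at $a_k$, and rescale so that
$a=\sum_kf_ka_k$ converges. Let $D$ be a derivation with $D(a)=T(a)$. Since
$e_k(a-a_k)=0$, we have $D_{e_k}(a_k)=T_{e_k}(a_k)$. Therefore
$C_k<\|D_{e_k}\|\leq\infty$.

Now choose $c_k$ with $\|c_k\|\leq2^{-k}/\|f_k\|$ and
$\|D_{e_k}(c_k)\|>k\|e_k\|^2$, and put $c=\sum_kf_kc_k$. Then
$e_kD(c)e_k=D_{e_k}(c_k)$, so $\|D(c)\|>k$ for all $k$. This is impossible.

(iii) Let $e$ be good and equal to $1$ on an open set $U$. If $h\in B_U$,
then $h\Sigma=he\Sigma e+h\Sigma(1-e)=0$ by (i), and likewise $\Sigma h=0$.
By (ii) and strong regularity, $h\Sigma=\Sigma h=0$ whenever $h$ vanishes
on $F$. For $x\in F$, choose functions $e_x$ with disjoint supports and
$e_x(x)=1$. Using (i) again, we get $\Sigma=\sum_{x\in F}e_x\Sigma e_x$,
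and $e_x\Sigma e_x$ depends only on the values of $e_x$ on $F$.

If $a$ vanishes near $x$, we may thus assume that $e_xa=0$. This gives
$e_x\Sigma(a,b)e_x=0$. By strong regularity, the same holds whenever
$a(x)=0$. Since $\Sigma(1,b)=0$, it holds for all $a$.
\end{proof}

The following notion will describe the remaining obstruction.

\begin{defn}
A bounded alternating biderivation $\omega$ on $A$ is \emph{dominated} if
there is a constant $C$ such that
\begin{equation}\label{E:dom}
\|\mu(m)\,\omega(a,b)\|\leq
C\big(\|m(a\otimes1)\,db\|+\|m(1\otimes b)\,da\|\big)
\end{equation}
for all $a,b\in A$ and $m\in A\pt A$.
\end{defn}

\begin{thm}\label{T:jordan}
Let $A$ be self-adjoint and strongly regular, let $X$ be a Banach
$A$-bimodule, and let $T\from A\to X$ be a bounded local derivation.
Then:\\
$($i$)$ $T$ is a Jordan derivation.\\
$($ii$)$ If $T$ is not a derivation, then $A$ has a non-zero dominated
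biderivation.
\end{thm}

\begin{proof}
(i) Let $e$ be good with constant $C$, put $S=T_e$, and let $u\in B$ be
real-valued. Let $L$ and $R$ be left and right multiplication by $u$ on
$X$, and put $N=L-R$. For $z\in\C$, define
$$Q(z)=\exp(zR)\int_0^1\exp(zsN)\,ds .$$
Every bounded derivation satisfies $D(\exp(zu))=zQ(z)D(u)$.

The operator $N$ has real spectrum. Hence $Q(z)$ is invertible on $X$ when
$z\notin i\R$. On $X_0$ it is invertible for \emph{every} $z$. Indeed, a
character of $B\pt B$ which vanishes on the annihilator of $X_0$ must be a
point of the diagonal of $\Phi\times\Phi$. So $N$ is quasinilpotent on
$X_0$.

By Lemma \ref{L:good}(i), the entire function
$$E(z)=S(\exp(zu))-zQ(z)S(u)=\tfrac12z^2\,e\Delta(u,u)e+O(z^3)$$
takes its values in $X_0$. Thus $H(z)=z^{-1}(Q(z)|_{X_0})^{-1}E(z)$ is
entire. For $z\notin i\R$, choose a derivation $D$ with $\|D\|\leq C$ and
$D(\exp(zu))=S(\exp(zu))$. Since $Q(z)$ is injective on $X$,
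$$H(z)=D(u)-S(u).$$
Hence $\|H(z)\|\leq(C+\|S\|)\|u\|$ off the imaginary axis, and therefore
everywhere. By Liouville's theorem, $e\Delta(u,u)e=2H'(0)=0$.

By polarization and self-adjointness, $e(\Delta(a,b)+\Delta(b,a))e=0$ for
all $a,b$. Lemma \ref{L:good}(iii) now shows that $\Delta$ is alternating,
which is (i).

(ii) We recall why $\Delta$ is then a biderivation; compare \cite{J2,J3}.
It satisfies
\begin{equation}\label{E:cocycle}
a\Delta(b,c)-\Delta(ab,c)+\Delta(a,bc)-\Delta(a,b)c=0.
\end{equation}
Interchange $a$ and $c$, and subtract. This shows that
$a\Delta(b,c)-\Delta(b,c)a$ changes sign under a cyclic permutation of
$a,b,c$, and so it is zero. Thus $\Delta$ takes values in a symmetric
bimodule. By (\ref{E:cocycle}), the expression
$\Delta(ab,c)-a\Delta(b,c)-b\Delta(a,c)$ now also changes sign under a
cyclic permutation, and so it is zero.

If $\Delta\neq0$, then $\omega=e\Delta e\neq0$ for some good $e$. By
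(\ref{E:der}), $\|m\cdot T_e(a)\|\leq C\|m\,da\|$ for all $m$ and $a$. We
have
$$\mu(m)\omega(a,b)=m\cdot T_e(ab)-m(a\otimes1)\cdot T_e(b)
-m(1\otimes b)\cdot T_e(a)$$
and $d(ab)=(a\otimes1)db+(1\otimes b)da$. These give (\ref{E:dom}).
\end{proof}

\begin{cor}
Let $G$ be a locally compact group. Then every bounded local derivation
from $A(G)$ into a Banach $A(G)$-bimodule is a Jordan derivation.
\end{cor}

\begin{rem}
Strong regularity cannot be replaced by regularity. Let $\partial$ be a
non-zero bounded point derivation at $x\in\Phi$, as on $C^1[0,1]$, and let
$y\neq x$. Define $T\from B\to(B\pt B)^*$ by
$\la T(a),m\ra=m(x,y)\,\partial a$, with the actions (\ref{E:dual}) below.
If $a(x)\neq a(y)$, then $\la T(a),m\ra$ is a constant multiple of
$(m\,da)(x,y)$. If $a(x)=a(y)$, it is obtained from $m\,da$ by applying
$\partial$ in the first variable and evaluating the second at $y$. So $T$
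agrees at each point with an inner derivation. However,
$$\la T(a^2)-aT(a)-T(a)a,\,m\ra=m(x,y)(a(x)-a(y))\,\partial a$$
is not identically zero.
\end{rem}

\section{Local derivations that are not derivations}\label{S:example}

We now show that the word ``Jordan'' cannot be removed from Theorem
\ref{T:jordan}. Alternating $2$-cocycles on Fourier algebras were first
constructed by Y.~Choi \cite{C}. Here we need one which has a bounded
primitive that is locally inner.

\begin{prop}\label{P:example}
Let $A$ be a unital commutative Banach algebra with a bounded unital
homomorphism into $L^\infty(\nu)$, where $\nu$ is a measure. Let
$\partial_1,\partial_2\from A\to L^2(\nu)$ be bounded derivations, and
suppose that
$$\int c\,(\partial_1a\,\partial_2b-\partial_2a\,\partial_1b)\,d\nu\neq0$$
for some $a,b,c\in A$. Then there are a dual Banach $A$-bimodule $X$, a
constant $C$, and a bounded operator $T\from A\to X$ which is not a
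derivation, with the following property: for each $a\in A$, there is
$\xi\in X$ with $\|\xi\|\leq C$ and $T(a)=a\xi-\xi a$.
\end{prop}

\begin{proof}
Let $X=(A\pt A)^*$, with the actions
\begin{equation}\label{E:dual}
\la a\xi,m\ra=\la\xi,m(a\otimes1)\ra,\qquad
\la\xi a,m\ra=\la\xi,m(1\otimes a)\ra .
\end{equation}
Define bounded operators $P_i,Q_j\from A\pt A\to L^2(\nu)$ and
$M_{ij}\from A\pt A\to L^1(\nu)$ by
$$P_i(b\otimes c)=c\,\partial_ib,\qquad Q_j(b\otimes c)=b\,\partial_jc,
\qquad M_{ij}(b\otimes c)=\partial_ib\,\partial_jc .$$
Define the bounded operator $T$ by
$$\la T(a),m\ra=\int\big(P_1(m)\,\partial_2a-P_2(m)\,\partial_1a\big)\,d\nu .$$
We have $P_i(m(a\otimes1))=aP_i(m)+\mu(m)\partial_ia$ and
$P_i(m(1\otimes b))=bP_i(m)$. Therefore
$$\la T(ab)-aT(b)-T(a)b,\,m\ra
=-\int\mu(m)(\partial_1a\,\partial_2b-\partial_2a\,\partial_1b)\,d\nu ,$$
and $T$ is not a derivation.

Fix $a$, and write $q_i=\partial_ia$ and $w=P_1(m)q_2-P_2(m)q_1$. The
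Leibniz rule gives $M_{ij}(m\,da)=q_iQ_j(m)-q_jP_i(m)$. Hence
$$q_1M_{2j}(m\,da)-q_2M_{1j}(m\,da)=q_jw\qquad(j=1,2).$$
At each point, use the index $j$ for which $|q_j|$ is the larger. Since
$w=0$ where $q_1=q_2=0$, we obtain $|w|\leq\sum_{i,j}|M_{ij}(m\,da)|$
almost everywhere. Thus
$$|\la T(a),m\ra|\leq C\|m\,da\|,\qquad C=\sum_{i,j}\|M_{ij}\| .$$
By the Hahn--Banach theorem, there is $\xi\in X$ with $\|\xi\|\leq C$ and
$\la T(a),m\ra=\la\xi,m\,da\ra$ for all $m$. This means that
$T(a)=a\xi-\xi a$.
\end{proof}

We call a connected Lie group \emph{simple} if its Lie algebra is simple.

\begin{cor}\label{C:rank}
Let $G$ be a locally compact group which contains a compact connected
simple Lie group $K$ of rank at least two. Then there is a bounded local
derivation from $A(G)$ into a dual Banach $A(G)$-bimodule which is not a
derivation.
\end{cor}

\begin{proof}
Let $\pi$ be an irreducible representation of $K$ with highest weight
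$\lambda$, and let $\rho$ be half the sum of the positive roots. In Weyl's
formula
$$d_\pi=\prod_{\alpha>0}\frac{\la\lambda+\rho,\alpha\ra}{\la\rho,\alpha\ra},$$
every factor is at least $1$. The factor of some simple root is at least
$\epsilon|\lambda+\rho|$, and so is the factor of the highest root. The
highest root is not simple, because the rank is at least two. Thus
$|\lambda+\rho|\leq Cd_\pi^{1/2}$.

Let $\partial$ be a left invariant vector field on $K$. By (\ref{E:L2}),
$$\|\partial a\|_{L^2}\leq C\sum_\pi d_\pi^{1/2}\|a_\pi\|_{L^2}\leq C\|a\| .$$
So Proposition \ref{P:example} applies to $A(K)$, with any two linearly
independent left invariant vector fields. Finally, compose $T$ with the
restriction map from $A(G)$ onto $A(K)$.
\end{proof}

\section{Fourier algebras of compact groups}\label{S:fourier}

We begin with the higher degrees. The form used in the next proof is
Johnson's derivation from \cite{J1}.

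\begin{lem}\label{L:notzpd}
If $K$ is $\SU(2)$ or $\SO(3)$, then $A(K)$ is not zero product determined.
\end{lem}

\begin{proof}
Fix a circle subgroup $\T\subseteq K$, and put $a_x(t)=a(xt)$ for $x\in K$
and $t\in\T$. The weights of $\T$ in $\pi$ are $O(d_\pi)$. So
(\ref{E:L2}) gives
$$\int_K\|a_x\|^2_{H^{1/2}(\T)}\,dx\leq C\|a\|^2\qquad(a\in A(K)).$$
Hence $\varphi(a,b)=\int_K\la a_x',b_x\ra\,dx$ is a bounded bilinear form
on $A(K)$. Here the bracket is the bilinear pairing of the Sobolev spaces
$H^{-1/2}$ and $H^{1/2}$. Clearly $\varphi\neq0$ and $\varphi(a,1)=0$. It
remains to see that $\varphi$ vanishes on zero products.

Let $f,k\in H^{1/2}(\T)$ be continuous, with $fk=0$. For $s>0$, let
$\eta_s(z)=z\max(0,1-s/|z|)$, with $\eta_s(0)=0$. This is a $1$-Lipschitz
function. The description of $H^{1/2}$ by difference quotients shows that
$\eta_s\circ f$ is bounded in $H^{1/2}$. Hence it tends weakly to $f$ as
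$s\to0$. Its support is disjoint from that of $k$. Therefore
$\la f',k\ra=0$.
\end{proof}

For degree one we need two facts about $K=\SU(2)$. The first will exclude
biderivations within one simple factor. The second will exclude dominated
biderivations between two such factors.

\begin{lem}\label{L:su2}
Every bounded alternating biderivation $\omega$ on $A(\SU(2))$ is zero.
\end{lem}

\begin{proof}
Fix a unit vector $v\in\C^2$. For $g\in K$, let $\alpha_g(x)$ and
$\beta_g(x)$ be the two coordinates of $gxv$. Since $\det g=1$, the element
$\omega_v=\omega(\alpha_g,\beta_g)$ does not depend on $g$. The functions
$\alpha_g^n$ and $\sqrt n\,\alpha_g^{n-1}\beta_g$ are coefficients of the
$n$-th symmetric power of $\C^2$ at unit vectors. So they have norm at most
one. Since
$\omega(\alpha_g^n,\alpha_g^{n-1}\beta_g)=n\alpha_g^{2n-2}\omega_v$, it
follows that
$$\big\|\,|\alpha_g|^{4n-4}\,\omega_v\big\|\leq\|\omega\|\,n^{-3/2}.$$
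The integral of $|\alpha_g|^{4n-4}$ over $g\in K$ is the constant function
$1/(2n-1)$. Letting $n\to\infty$, we get $\omega_v=0$.

This holds for every $v$. In terms of the matrix entries $x_{ij}$, it says
that
$$\omega(x_{11},x_{21})=\omega(x_{12},x_{22})
=\omega(x_{11},x_{22})+\omega(x_{12},x_{21})=0 .$$
Transposition induces an isometric automorphism of $A(K)$, so we also have
$$\omega(x_{11},x_{12})=\omega(x_{21},x_{22})
=\omega(x_{11},x_{22})+\omega(x_{21},x_{12})=0 .$$
Thus $\omega$ vanishes on all pairs of matrix entries, and these generate a
dense subalgebra.
\end{proof}

Fix a real function $u\in C^\infty(K)$ such that
$u(x)=\arccos(\frac12\tr x)$ whenever $|\tr x|\leq1$.

\begin{lem}\label{L:kernel}
There are a real function $\chi\in C^\infty(K)$, supported in
$\{|\tr x|<1\}$ and equal to $1$ near $\{\tr x=0\}$, and elements
$H_n\in A(K)\pt A(K)$ such that
$$\mu(H_n)=\chi,\qquad\|H_n\|\leq C\sqrt n,\qquad
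\|H_n(e^{inu}\otimes e^{-inu})\|\leq Cn\qquad(n\geq1).$$
\end{lem}

\begin{proof}
Let $P$ be the projective line of $\C^2$, with its invariant probability
measure. For $s\in P$ spanned by a unit vector $v$, put
$\alpha_s(x)=\la xv,v\ra$. If $|\tr x|\leq1$, let $p(x)\in P$ be the
eigenspace of $x$ for $e^{iu(x)}$, and let $t=t(x,s)$ be the squared
distance from $v$ to $p(x)$. Then $(u,p)$ are coordinates on this part of
$K$, and
$$\alpha_s(x)=(1-t)e^{iu(x)}+te^{-iu(x)},\qquad
|\alpha_s(x)|^2=1-4t(1-t)\sin^2u(x).$$
Choose a real $\psi\in C^\infty(K\times P)$, supported in
$\{|\tr x|<1,\ t<1/2\}$ and equal to $1$ near $\{\tr x=0,\ t=0\}$. Write
$z=\alpha_s(x)\overline{\alpha_s(y)}$, and define
$$G_n(x,y)=n\int_P\psi(x,s)\psi(y,s)\Big(\frac{1+z}{2}\Big)^{2n}ds .$$
For fixed $s$, the function $z$ is an elementary tensor of norm at most
one. Hence $\|G_n\|\leq Cn$ in $A(K)\pt A(K)$.

Put $\theta=u(x)-u(y)$ and $F_n=e^{-in\theta}G_n$. Then
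$$F_n(x,y)=n\int_P\psi(x,s)\psi(y,s)E^n\,ds,\qquad
E=\Big(\frac{1+z}{2}\Big)^2e^{-i\theta}.$$
Let $\tau=t(x,s)+t(y,s)$. On the support of the integrand we have
$|\theta|\leq\pi/3$, $z=e^{i\theta}(1+O(\tau))$ and
$|z|^2\leq1-\epsilon\tau$. Using $4|E|=2+2|z|^2-|1-z|^2$, we find that
\begin{equation}\label{E:E}
E=1+O(\tau+\theta^2),\qquad|E|\leq1-\epsilon(\tau+\theta^2).
\end{equation}
The quantity $\tau+\theta^2$ is comparable to the squared distance from the
submanifold $Z=\{y=x,\ s=p(x)\}$.

Near $Z$, use local coordinates $(x,w)$, where $w\in\R^3\times\R^2$
consists of $\log(x^{-1}y)$ and a coordinate for $s$ centered at $p(x)$. By
(\ref{E:E}), $E-1$ and all of its $x$-derivatives vanish to second order at
$w=0$. Consequently,
$$|\partial_x^a\partial_w^bE^n|\leq C_{ab}\,n^{|b|/2}e^{-\epsilon n|w|^2}.$$
Away from $Z$, all derivatives of the integrand are exponentially small.
Put $f_n(x,\xi)=F_n(x,x\xi)$. Integration in $s$ contributes a factor
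$1/n$, and so
\begin{equation}\label{E:symbol}
|D_xD_\xi f_n(x,\xi)|\leq
Cn^{b/2}\exp\big(-\epsilon n\operatorname{dist}(\xi,1)^2\big)
\end{equation}
for any fixed differential operators $D_x$ and $D_\xi$ on $K$, where $b$ is
the order of $D_\xi$.

We now estimate $\|F_n\|$. Let $k=\sum_{d\geq1}k_d$ be the Fourier series
of a smooth function on $K$, indexed by the degree. Expand
$\pi(x^{-1}y)=\pi(x)^*\pi(y)$ in an orthonormal basis, as in \cite{J1}.
This shows that the function $k(x^{-1}y)$ has norm at most
$$\|k\|_\gamma:=\sum_dd\,\|k_d\|_{A(K)}\leq\sum_dd^2\|k_d\|_{L^2}$$
in $A(K)\pt A(K)$. Let $\Lambda$ be the shifted Laplacian with eigenvalues
$d^2$. By the Cauchy--Schwarz inequality,
$$\|k\|_\gamma\leq Cn^{5/4}\|(1+\Lambda/n)^2k\|_{L^2}.$$
Together with (\ref{E:symbol}), this gives
$$\sup_x\|\Lambda_x^2f_n(x,\cdot)\|_\gamma\leq Cn^{5/4}n^{-3/4}=C\sqrt n .$$
Expand $f_n$ in the variable $x$ in the Peter--Weyl orthonormal basis. In
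degree $d$ there are $d^2$ basis functions, each of norm $\sqrt d$ in
$A(K)$. Therefore
$$\|F_n\|\leq C\sqrt n\sum_dd^{5/2}d^{-4}\leq C\sqrt n .$$

Finally,
$$\mu(F_n)(x)=n\int_P\psi(x,s)^2\Big(\frac{1+|\alpha_s(x)|^2}{2}\Big)^{2n}ds$$
is at least $\epsilon$ on a fixed neighborhood of $\{\tr x=0\}$, for all
$n$. By (\ref{E:symbol}), these functions are bounded in $C^\infty(K)$.
Choose $\chi$ supported in that neighborhood. Then $r_n=\chi/\mu(F_n)$ is
bounded in $A(K)$, and $H_n=(r_n\otimes1)F_n$ has the required properties.
\end{proof}

\begin{prop}\label{P:rankone}
Let $L$ be a compact Lie group such that every simple ideal of its Lie
algebra has rank one. Then every dominated biderivation $\omega$ on $A(L)$
is zero.
\end{prop}

\begin{proof}
First assume that $L=\T^k\times\SU(2)^r$. The Fourier algebras of the
factors generate a dense subalgebra of $A(L)$. If $a$ is a character of
$\T^k$, then $n\omega(a,b)=a^{1-n}\omega(a^n,b)$ is bounded in $n$. So
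$\omega(a,b)=0$ for all $b$. In view of Lemma \ref{L:su2}, it remains to
consider two distinct copies of $\SU(2)$. We distinguish them by the
indices $1$ and $2$.

In (\ref{E:dom}), take $a=e^{inu_1}$, $b=e^{inu_2}$ and $m=m_1m_2$, where
$$m_1=\overline{H_{n,1}}\,(a^{-1}\otimes1),\qquad
m_2=H_{n,2}\,(1\otimes b^{-1}).$$
By Lemma \ref{L:kernel}, the elements $m_1(a\otimes1)$ and
$m_2(1\otimes b)$ have norm $O(\sqrt n)$, while $m_1\,da$ and $m_2\,db$
have norm $O(n)$. On the other hand,
$\mu(m)\omega(a,b)=-n^2\chi_1\chi_2\,\omega(u_1,u_2)$. Thus
$$n^2\|\chi_1\chi_2\,\omega(u_1,u_2)\|\leq Cn^{3/2}\qquad(n\geq1),$$
and so $\chi_1\chi_2\,\omega(u_1,u_2)=0$. By the chain rule, we may replace
$u_i$ here by $\cos u_i$. This function equals $\frac12\tr$ near
$\supp\chi_i$, and $c\,\omega(a,b)=0$ whenever $a$ vanishes near $\supp c$.
So we may also replace $u_i$ by $\frac12\tr$.

The same argument applies to all translates. If we view $\SU(2)$ as the
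unit sphere of $\R^4$, then the translates of $\frac12\tr$ are the real
linear functionals of norm one. Let $\ell_1,\ell_2$ be linear functionals
on the two factors which vanish at a given point of $L$. We have shown that
$\omega(\ell_1,\ell_2)$ is annihilated by a function which does not vanish
at that point. Applying $\omega$ to the equation of the sphere shows that
this remains true for the fourth coordinate, and hence for arbitrary
$\ell_1,\ell_2$. So the annihilator of $\omega(\ell_1,\ell_2)$ in $A(L)$
has no common zero. Therefore $\omega=0$.

Now consider the general case, and suppose that $\omega\neq0$. There is a
finite covering $\widetilde L\to L_e$, where $\widetilde L$ is as in the
first case. After a translation, $c\,\omega\neq0$ for some smooth $c$ whose
support lies in an evenly covered open set $U\subseteq L_e$. Let
$\sigma\from U\to\widetilde L$ be a smooth section. Choose smooth functions
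$c',c''$ supported in $U$, with $c''=1$ near $\supp c$ and $c'=1$ near
$\supp c''$.

The map $\vartheta(f)=c'\cdot(f\circ\sigma)$ is bounded from
$A(\widetilde L)$ into $A(L)$. Indeed, it is multiplication by a smooth
function, followed by summation over the deck transformations. It is unital
and multiplicative near $\supp c''$. Every element of $A(L)$ agrees there
with some $\vartheta(f)$. Hence
$\widetilde\omega(f,g)=c\,\omega(\vartheta f,\vartheta g)$ is a non-zero
bounded alternating biderivation on $A(\widetilde L)$, where
$A(\widetilde L)$ acts through $\vartheta$ on the closed submodule
generated by the values of $c\,\omega$. Applying (\ref{E:dom}) to
$\vartheta f$, $\vartheta g$ and
$(c\otimes c'')\cdot(\vartheta\otimes\vartheta)(m)$ shows that
$\widetilde\omega$ is dominated. This contradicts the first case.
\end{proof}

We are now able to give the classification.

\begin{thm}\label{T:fourier}
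Let $G$ be a compact group.\\
$($i$)$ Every bounded local derivation from $A(G)$ into a Banach
$A(G)$-bimodule is a derivation if and only if $G$ contains no compact
connected simple Lie group of rank at least two.\\
$($ii$)$ Let $n\geq2$. Every bounded local $n$-cocycle from $A(G)^{(n)}$
into a Banach $A(G)$-bimodule is an $n$-cocycle if and only if $G_e$ is
abelian.
\end{thm}

\begin{proof}
By the structure theorem for compact connected groups
\cite[Chapter 9]{HM}, $G_e$ is the quotient of a group $Z\times\prod_iS_i$
by a totally disconnected central subgroup. Here $Z$ is compact, connected
and abelian, and the $S_i$ are simply connected compact simple Lie groups.
The image of $S_i$ in $G$ is a closed simple Lie subgroup of the same rank.

(i) The condition is necessary by Corollary \ref{C:rank}. If it holds, then
every $S_i$ is $\SU(2)$. So Proposition \ref{P:rankone} applies to every
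Lie quotient $L$ of $G$. The algebras $A(L)$ form a directed family of
closed subalgebras of $A(G)$ with dense union. A dominated biderivation on
$A(G)$ restricts to a dominated biderivation on each of them, and hence it
is zero. The result follows from Theorem \ref{T:jordan}(ii).

(ii) If $G_e$ is abelian, then $A(G)$ is hyper-Tauberian \cite{S2}, and
bounded local $n$-cocycles on a hyper-Tauberian algebra are cocycles
\cite[Theorem 3.3]{S3}. Otherwise $G$ contains a copy of $\SU(2)$ or
$\SO(3)$, whose Fourier algebra is a quotient of $A(G)^\sharp$. By Lemma
\ref{L:notzpd}, $A(G)^\sharp$ is not zero product determined. Since $A(G)$
has no non-zero element of square zero, Theorem \ref{T:higher} applies for
every $n\geq2$.
\end{proof}

\end{document}
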